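\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theom}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pf}{\noindent\underline{Proof}: }

\title{The integral formula for the epsilon factor of a pair:\\ all ranks, all generic representations, and the real case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\textbf{Introduction}

\vspace{4mm}

Let $F$ be a local field of characteristic zero and $E$ a quadratic extension of $F$, with conjugation $z\mapsto\bar z$. The case $\mathbb C/\mathbb R$ is allowed. Fix a non-trivial character $\psi$ of $E$ which is trivial on $F$, and put $G_n=GL_n(E)$. An irreducible representation of $G_n$ is conjugate-dual if its Galois conjugate is isomorphic to its contragredient. For two such representations $\pi$ of $G_d$ and $\sigma$ of $G_m$, the number
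$$\epsilon(\pi\times\sigma)=\epsilon(1/2,\pi\times\sigma,\psi)$$
is a sign. Beuzart-Plessis [B1], following the work of Waldspurger [W1] on self-dual representations, expressed it as an integral of twisted characters. He made three hypotheses: $F$ is $p$-adic, $d$ and $m$ have different parities, and $\pi$, $\sigma$ are tempered. In this article we remove the first two, and we determine exactly how far the third can be relaxed. \\

We now state the result. For a matrix $x$ put $x^*={}^t\bar x$. Let $w_n$ be the antidiagonal matrix with entries $1$, and $\theta(g)=w_ng^{*-1}w_n$. A twisted representation $\tilde\pi$ of $G_n$ is a smooth representation $\pi$ of finite length (Casselman--Wallach if $F=\mathbb R$), together with an involution $A$ such that $A\pi(g)=\pi(\theta g)A$. Whittaker functionals are taken for the $\theta$-invariant character $u\mapsto\psi(\sum u_{i,i+1})$. The standard module of a conjugate-dual representation carries a unique $A$ which fixes its Whittaker functional. We always use this $A$, and the one it induces on the Langlands quotient.

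View $x\in G_n$ as a sesquilinear form, up to the congruence $x\cong gxg^*$, and put $Nx=xx^{*-1}$. The form is regular if the eigenvalues $y_i$ of $Nx$ are distinct, and elliptic if moreover its automorphism group is compact. Put $\tilde\pi(x)=\pi(xw_n)A$. The character $\Theta_{\tilde\pi}$ of this family of operators is a locally integrable function, invariant under congruence and smooth on the regular forms ([C], [Bo]). Set
$$\Phi_{\tilde\pi}(x)=\prod_{i\neq j}|1-y_i/y_j|_F^{1/2}\;\Theta_{\tilde\pi}(x),\qquad \HH(y)=\begin{pmatrix}0&y\\1&0\end{pmatrix}.$$
Let $\E_k$ be the set of classes of elliptic forms of rank $k$, and $\E=\bigsqcup_{k\geqslant0}\E_k$. The map $N$ identifies $\E$ locally with compact tori. We give $\E$ the measure coming from their Haar measures of mass $1$; thus $\E_0$ is a point of mass $1$. For $t\in\E_{n-2r}$, $r\geqslant0$, put
$$c_{\tilde\pi}(t)=\frac1{2^rr!}\lim_{y_1,\ldots,y_r\to1}\Phi_{\tilde\pi}\big(t\oplus\HH(y_1)\oplus\ldots\oplus\HH(y_r)\big),$$
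where $y_j\in E^\times$ and the limit is taken over regular forms. Put $c_{\tilde\pi}=0$ on the other $\E_k$. For $p$-adic $F$, this is the germ function of [B1] multiplied by a discriminant (see 2.3).

Let $\Delta(t)=|\det(1-Nt)|_E$, and let $\gamma(x)$ be the Weil constant of $v\mapsto\psi(-vxv^*)$. Sums over $a$ will run over the two classes of $F^\times$ modulo norms from $E$. For a function $f$ on $\E$ put
$$f^\flat(t)=\frac14\lim_{z\to1,\;z\in E-F}\;\sum_a\gamma(az)^{-1}f\big(t\oplus a\oplus(-az)\big).$$
Let $\tilde\pi$, $\tilde\sigma$ be twisted representations of $G_d$, $G_m$, and write $f=c_{\tilde\pi}$, $g=c_{\tilde\sigma}$. If $d-m$ is odd, put
$$J_s(\tilde\pi,\tilde\sigma)=\int_\E\Big(f(t\oplus1)g(-t)+f(-t)g(t\oplus1)\Big)\Delta(t)^{s-1/2}\,dt.$$
If $d-m$ is even, put
$$J_s(\tilde\pi,\tilde\sigma)=\int_\E\Big((fg+f^\flat g+fg^\flat)(t)+\frac12\sum_af(t\oplus a)g(t\oplus a)\Big)\gamma(t)\Delta(t)^{s-1/2}\,dt.$$
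Finally let $\epsilon_{geom}(\tilde\pi,\tilde\sigma)=\lim_{s\to0^+}J_s(\tilde\pi,\tilde\sigma)$. We shall see that the integrals converge absolutely for $s>0$ and that all the limits exist.

\begin{theom}
Let $d,m\geqslant0$ be any integers, and let $\pi$, $\sigma$ be irreducible conjugate-dual representations of $G_d$, $G_m$.
\begin{enumerate}
\item If $\pi$ and $\sigma$ are generic, then
$$\epsilon_{geom}(\tilde\pi,\tilde\sigma)=\epsilon(1/2,\pi\times\sigma,\psi).$$
Without this hypothesis, the equality holds when $\tilde\pi$, $\tilde\sigma$ are replaced on the left by their standard modules.
\item If $\pi$ or $\sigma$ is not generic, then $\epsilon_{geom}(\tilde\pi,\tilde\sigma)$ is an even integer.
\end{enumerate}
\end{theom}

So the formula holds for an irreducible pair if and only if the pair is generic. The proof of 2 applies to any expression which is bilinear in the twisted characters and correct on standard modules, so no other choice of integrand can do better.

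For $p$-adic $F$ we also identify the integer in general. Suppose $m\geqslant1$. If $d=m+1$, let $\mathcal V=\pi|_{G_m}\otimes\sigma$ and $T=\tilde\pi(1)\otimes\tilde\sigma(-1)$. If $d=m$, let $\mathcal V=\pi\otimes\sigma\otimes\omega$ and $T=\tilde\pi(1)\otimes\tilde\sigma(1)\otimes\mathcal F$. Here $\omega$ is the action $\omega(g)\phi(v)=|\det g|_E^{1/2}\phi(vg)$ on $C_c^\infty(E^m)$, and $\mathcal F\phi(v)=\int\phi(v')\psi(v'v^*)dv'$ for the self-dual measure. In both cases $T$ is an involution which intertwines the actions of $g$ and $g^{*-1}$. It therefore acts on $\Ext^i_{G_m}(\mathcal V,\mathbb C)$.

\begin{theom}
Suppose that $F$ is $p$-adic, $m\geqslant1$ and $d-m\in\{0,1\}$. For all twisted representations $\tilde\pi$, $\tilde\sigma$ we have
$$\epsilon_{geom}(\tilde\pi,\tilde\sigma)=\sum_i(-1)^i\operatorname{Tr}\big(T\mid\Ext^i_{G_m}(\mathcal V,\mathbb C)\big).$$
\end{theom}

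This interprets $\epsilon_{geom}$ in all ranks, since it does not change when $\sigma$ is replaced by $1\times\sigma\times1$ (Lemma 1.3.1). Theorem 2 is a twisted analogue of the Euler--Poincar\'e formula of Prasad [P], and it uses a vanishing theorem of Chan [Ch]. We prove no real version of Theorem 2, and we do not treat fields of positive characteristic. \\

Apart from [B1], the closest earlier results concern equal ranks over $p$-adic fields. A formula for characters of $E^\times$ is in [B2, Appendix A]. Le [L, Appendix A] uses the theta correspondence to obtain the geometric side of the twisted trace formula for tempered Fourier--Jacobi models. We claim no priority for the existence of a formula in that situation, and we do not use his results. Over $\mathbb R$, the epsilon dichotomy of [GGP] has been obtained by routes which avoid an integral formula for the epsilon factor (see [CLR]). To our knowledge the real case of Theorem 1, its second part, and Theorem 2 are new. \\

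The proof goes as follows. For a standard module, $c_{\tilde\pi}$ depends only on a tempered representation $\pi_+\times\pi_-$, with $\pi_+$ conjugate-orthogonal and $\pi_-$ conjugate-symplectic. We show that the twisted character of $\pi_+\times\pi_-$ is a shuffle product of those of its factors, whose coefficient is exactly a Weil constant. The integral $J_s$ then splits, for every $s$ and in both parities, as a product of two simpler integrals. The cancellation of signs used here is the one used by Waldspurger and by Beuzart-Plessis in their endoscopic comparisons (see [B2]). Over a $p$-adic field, each factor can be isolated inside a pair of ranks of different parities, where [B1] evaluates it. Over $\mathbb R$, each factor is a Pfaffian.

The shuffle formula rests on the character identities of Mok [M]. These depend on the stabilization of the twisted trace formula, for whose status see [HD, 1.14]. When $F$ is $p$-adic and $d-m$ is odd, our theorems do not need them. \\

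Section 1 contains the general facts on forms and twisted representations. Section 2 computes twisted characters, and Section 3 factors the geometric expression. Section 4 finds the eigenvalue of $T$ for standard modules. The two theorems are proved in Section 5.

\section{The twisted group}

Let $\eta$ be the quadratic character of $F^\times$ attached to $E$, and $e=\eta(-1)$. Fix $\delta\in E^\times$ with $\bar\delta=-\delta$. Vectors are rows. We drop the tilde when $A$ is normalized as in the introduction.

\subsection{Regular forms}

We recall the description of the classes from [W2] and [B2, 2.2]. A regular form is a direct sum of components
$$(v,v')\mapsto \operatorname{Tr}_{E_i/E}(z_iv\bar v'),\qquad i\in I,$$
where $F_i/F$ is a finite extension, $E_i=E\otimes_FF_i$ and $z_i\in E_i^\times$. The eigenvalues of $Nx$ are the conjugates over $E$ of the $y_i=z_i/\bar z_i$. The decompositions $x\cong x_1\oplus x_2$ correspond to the subsets of $I$. The form is elliptic if and only if all the $E_i$ are fields. In that case, the \emph{flip} at $i$ is the multiplication of $z_i$ by an element of $F_i^\times$ which is not a norm from $E_i$. The flips generate a group $\{\pm1\}^I$, which acts simply transitively on the classes with given eigenvalues.

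The measure on $\E$ is given by the coordinates $(y_i)$ in the torus $\prod_i\{y\in E_i;\ y\bar y=1\}$. So averaging a function over the flips does not change its integral, and
$$\int_\E\sum_{t\cong t_1\oplus t_2}\varphi(t_1,t_2)\,dt=\int_{\E\times\E}\varphi(t_1,t_2)\,dt_1dt_2.\leqno(1)$$
Finitely many tori occur in $\E_k$. We have $\Delta(t)^{1/2}=\prod|1-y_i|_{E_i}^{1/2}$, and near $y_i=1$ the $i$-th factor is comparable to the absolute value of a coordinate in $F_i$. Hence $\Delta^{s-1/2}$ is integrable on $\E_k$ for $s>0$.

\subsection{Weil constants}

Let $x$ have rank $n$, with $x-x^*$ invertible. Diagonalizing the hermitian form $(x-x^*)/2\delta$ and using [We], we get
$$\gamma(x)=\gamma(\delta)^n\,\eta\Big(\det\frac{x-x^*}{2\delta}\Big),\qquad\gamma(\delta)^2=e.\leqno(1)$$
Thus $\gamma(x)^2=e^n$ and $\gamma(x^*)=\gamma(-x)=\gamma(x)^{-1}$. For two forms $x$, $x'$ we have
$$x\otimes x'^*-x^*\otimes x'=(Nx\otimes1-1\otimes Nx')(x^*\otimes x'^*).\leqno(2)$$
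So if $Nx$ and $Nx'$ have no common eigenvalue, we may put
$$\langle x,x'\rangle=\gamma(x\otimes x'^*).$$
This symbol is locally constant, depends only on the classes, and is multiplicative for $\oplus$ in each variable. We have $\langle x',x\rangle=\langle x,x'\rangle^{-1}$ and $\langle x,1\rangle=\gamma(x)$. Also $\langle\HH(y),x'\rangle=1$, since there is then a totally isotropic subspace of half the dimension.

A flip replaces $(x,x^*)$ by $(ux,ux^*)$, where $\det u$ is the norm from $F_i$ to $F$ of the element used. So $\eta(\det u)=-1$. By (1), a flip of $x$ multiplies $\langle x,x'\rangle$ by $(-1)^{n'}$, where $n'$ is the rank of $x'$. In particular it changes the sign of $\gamma(x)$.

\subsection{Induced representations}

Let $\tau$ be an irreducible essentially square-integrable representation of $G_l$ (so $l=1$ if $F=\mathbb R$), and let $\tilde\pi_0=(\pi_0,A_0)$ be a twisted representation. We write $\tau\rtimes\tilde\pi_0$ for the normalized induced representation $\tau\times\pi_0\times(\tau\circ\theta)$, with the involution $A\varphi(g)=A'\varphi(\theta g)$. Here $A'$ exchanges the outer factors and acts by $A_0$ on the middle one. The Jacquet integral is invariant under $\theta$. So if $A_0$ fixes the Whittaker functionals, then so does $A$ (compare [B1, 2.3]).

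The formula for induced characters ([W1, 1.12], [Bo]) reads
$$\Phi_{\tau\rtimes\tilde\pi_0}(x)=\sum_{x\cong\HH(y)\oplus x_0}D^{G_l}(y)^{1/2}\Theta_\tau(y)\,\Phi_{\tilde\pi_0}(x_0).\leqno(1)$$
The sum is over conjugacy classes $y$ in $G_l$ and congruence classes $x_0$, and $D^{G_l}$ is the absolute value of the Weyl discriminant.

\begin{lem}
If the limits defining $c_{\tilde\pi_0}$ exist, so do those defining $c_{\tau\rtimes\tilde\pi_0}$, and $c_{\tau\rtimes\tilde\pi_0}=c_{\tilde\pi_0}$.
\end{lem}

\pf Apply (1) to $t\oplus\HH(y_1)\oplus\ldots\oplus\HH(y_r)$. Since $t$ is elliptic, a term is given by the choice of $l$ of the planes and, for each of them, of $y_j$ or $\bar y_j^{-1}$. If $r<l$, both functions vanish at $t$. Otherwise there are $2^l\binom rl$ terms. As $\tau$ is generic, $D^{G_l}(y)^{1/2}\Theta_\tau(y)$ tends to $l!$ when $y$ tends to $1$ in the diagonal torus ([Ro] and [B3, Proposition 4.5.1]). It remains to note that $2^l\binom rl\,l!\,2^{r-l}(r-l)!=2^rr!$. $\blacksquare$

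\subsection{Standard modules and $\epsilon$ factors}

An irreducible tempered representation has \emph{sign} $+$ (resp. $-$) if its parameter is conjugate-orthogonal (resp. conjugate-symplectic) in the sense of [GGP, \S3]. In rank $n$, its central character then restricts to $1$ (resp. $\eta^n$) on $F^\times$. Twisting by a character which extends $\eta$ changes the sign. The representation of $G_0$ has both signs.

Every standard module with conjugate-dual Langlands quotient can be written
$$\pi=\tau_1\rtimes\ldots\rtimes\tau_u\rtimes(\pi_+\times\pi_-),\leqno(1)$$
where $\pi_\pm$ is a product of distinct square-integrable representations of sign $\pm$. We call these twisted standard modules. An irreducible generic representation is its own standard module ([Z], [V]).

The $\epsilon$ factor of two standard modules, or of their Langlands quotients, is that of the tensor product of the parameters. By [GGP, Propositions 5.1 and 5.2], its value at $(1/2,\psi)$ is $\pm1$ for a conjugate-dual parameter and $1$ for a conjugate-orthogonal one. Hence, for $\pi$ and $\sigma$ written as in (1),
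$$\epsilon(\pi\times\sigma)=\epsilon(\pi_+\times\sigma_-)\,\epsilon(\sigma_+\times\pi_-).\leqno(2)$$

Let $R_n$ be the Grothendieck group of the twisted representations of $G_n$, taken modulo the relations $(\pi,-A)=-(\pi,A)$ and then modulo torsion. The twisted character factors through $R_n$.

\begin{lem}
Every $\tilde\pi$ is equal in $R_n$ to an integral combination $\sum n_j\pi_j$ of twisted standard modules. If $\pi$ has no non-zero Whittaker functional, then $\sum n_j=0$.
\end{lem}

\pf If $(\pi,A)$ is irreducible but $\pi$ is not, then $(\pi,A)\simeq(\pi,-A)$, and its class is zero. So $R_n$ is generated by the irreducible conjugate-dual representations. Each differs from its standard module by constituents which are smaller for the Langlands order, and only finitely many representations are smaller than a given one. The first assertion follows by induction.

The functor of Whittaker functionals is exact (see [CHM] for $F=\mathbb R$). The trace of $A$ on them is therefore a linear form on $R_n$. It equals $1$ on each $\pi_j$, which gives the second assertion. $\blacksquare$ \\

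The untwisted form of this argument is in [Ch, \S4], where it is credited to Beuzart-Plessis and Lapid.

\section{Twisted characters of tempered representations}

\subsection{A computation in rank two}

\begin{lem}
Let $\alpha$ and $\chi$ be characters of $E^\times$ of signs $+$ and $-$. For $z_1/z_2\notin F$,
$$\Phi_{\alpha\times\chi}(z_1\oplus z_2)=\langle z_2,z_1\rangle\alpha(z_1)\chi(z_2)+\langle z_1,z_2\rangle\alpha(z_2)\chi(z_1).$$
\end{lem}

\pf After twisting by $\alpha^{-1}$ and using the central character, we may assume $\alpha=1$ and $(z_1,z_2)=(z,1)$. We give $F$ the measure self-dual for $b\mapsto\psi(\delta b)$. Then $db'db$, in the coordinates $b'+\delta b$, is the measure on $E$ self-dual for $\psi$.

Realize $\pi=1\times\chi$ on the smooth functions $\varphi$ on $E^2-\{0\}$ such that $\varphi(\lambda v)=\chi(\lambda)|\lambda|_E^{-1}\varphi(v)$, with the action $|\det g|_E^{1/2}\varphi(vg)$. They are the functions $\int\phi(\lambda v)\chi(\lambda)^{-1}|\lambda|_E\,d^\times\lambda$, with $\phi$ a Schwartz function. In these terms the Jacquet integral is
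$$\int_{E^\times}\phi^\sharp(\lambda)\chi(\lambda)^{-1}d^\times\lambda,\qquad\phi^\sharp(\lambda)=\int_E\phi(\lambda,u)\psi(-u/\lambda)\,du.$$
The transform $A\phi(v)=\int\phi(v')\psi(vw_2v'^*)dv'$ is an involution which intertwines $g$ and $\theta g$. Fourier inversion gives $(A\phi)^\sharp(\lambda)=\phi^\sharp(1/\bar\lambda)$. So $A$ induces the normalized involution of $\pi$, and in the sense of distributions
$$\tilde\pi(x)\varphi(v)=|\det x|_E^{1/2}\int_{E^2}\varphi(v')\psi(vxv'^*)\,dv'.$$

Let $K$ be the Fourier transform of $\chi^{-1}$ on $E$. Away from $0$ it is a function, and $K(\lambda q)=\chi(\lambda)|\lambda|_E^{-1}K(q)$. Integrating along lines, we see that $\tilde\pi(x)$ has the kernel $|\det x|_E^{1/2}K(vxv'^*)$ on $\mathbb P^1(E)\times\mathbb P^1(E)$. For $x$ near $z\oplus1$, we have $vxv^*\neq0$ for all $v\neq0$. So the kernel is smooth near the diagonal, and the character is its integral over the diagonal:
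$$\Theta_\pi(z\oplus1)=|z|_E^{1/2}\int_EK(z+u\bar u)\,du=|z|_E^{1/2}\,\kappa\int_F(1+\eta(b))K(z+b)\,db.\leqno(1)$$
Here $\kappa(1+\eta(b))db$ is the image of $du$ under the norm.

For $b\neq0$ we have $\int_FK(b'+\delta b)db'=\hat\eta(b)$, the Fourier transform of $\eta=\chi^{-1}|_F$. To see this, test $K$ against $\phi_1(\varepsilon b')\phi_2(b)$, with $\phi_1(0)=1$ and $\phi_2\in C_c^\infty(F^\times)$, and let $\varepsilon\to0$; dominated convergence applies on both sides of Parseval's formula. On the other hand, Weil's formula gives
$$\kappa\hat\eta(b)=\int_E\psi(\delta bu\bar u)\,du=\gamma(\delta b)^{-1}|2\delta b|_E^{-1/2}$$
as distributions on $F^\times$. Therefore $\kappa\int_FK(z+b)db=\gamma(z)^{-1}|z-\bar z|_E^{-1/2}$. The substitution $b\mapsto1/b$ now gives
$$\kappa\int_F\eta(b)K(z+b)\,db=\chi(z)|z|_E^{-1}\kappa\int_FK(z^{-1}+b)\,db=\chi(z)\gamma(z)|z-\bar z|_E^{-1/2}.$$
Multiplying (1) by $|1-z/\bar z|_E^{1/2}$, we find $\Phi_\pi(z\oplus1)=\gamma(z)^{-1}+\gamma(z)\chi(z)$. $\blacksquare$

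\subsection{The shuffle formula}

A representation $\pi$ of $G_n$ of sign $(-1)^{n-1}$ is the base change of a tempered packet of the quasi-split unitary group $U(n)$. Let $S_\pi(x)$ be the sum of the characters of this packet, at an element with the same eigenvalues as $Nx$, multiplied by the square root of the discriminant. Let $n=n_1+n_2$, and fix characters $\mu_1$, $\mu_2$ of $E^\times$ extending $\eta^{n_2}$ and $\eta^{n_1+1}$. Written as identities of functions, the relations of [M, Theorem 3.2.1] are
$$\Phi_\pi(x)=S_\pi(x),\leqno(1)$$
$$\Phi_{\mu_1\pi_1\times\mu_2\pi_2}(x)=\sum_{x\cong x_1\oplus x_2}\mathbf\Delta(x_1,x_2)\,S_{\pi_1}(x_1)S_{\pi_2}(x_2).\leqno(2)$$
Here $\pi_j$ and $x_j$ have rank $n_j$, and $\pi_j$ has sign $(-1)^{n_j-1}$. The function $\mathbf\Delta$ is the transfer factor without its discriminant term, and it does not depend on the $\pi_j$. (Conjugation by $\diag(\delta,\ldots,\delta^n)$ carries the automorphism and the Whittaker datum of [M] to ours.)

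Twisting by $\mu$ multiplies $\Phi_\pi(x)$ by $\mu(\det xw_n)$. So (1) implies: \\

(3) if $\pi$ has rank $n$ and sign $\varsigma$, every flip multiplies $\Phi_\pi$ by $\varsigma(-1)^{n-1}$. \\

\noindent This holds for flips of the components which are fields, whether or not the whole form is elliptic.

The transfer factor is computed in [W2, 1.10]; see also [B2, 3.2]. We only need its shape. Write $\varphi\approx\varphi'$ if $\varphi/\varphi'=C\nu_1(\det x_1)\nu_2(\det x_2)$, for a constant $C$ and characters $\nu_j$ of $E^\times$ trivial on norms. Let $P_j$ be the characteristic polynomial of $Nx_j$ and $P=P_1P_2$. Let $N_2$ be the norm to $E$ from the product of the algebras $E_i$ belonging to $x_2$, and let $z=(z_i)$, $y=(y_i)$ be the corresponding elements of this product. Let $\mu$ be a character extending $\eta$. For $P(-1)\neq0$, the formula of loc.\ cit.\ gives
$$\mathbf\Delta\approx\mu_1(P_1(-1))\,\mu_2(P_2(-1))\;\mu\circ N_2\Big(z^{-1}P'(y)P(-1)^{-1}y^{l}(1+y)^{l'}\Big).\leqno(4)$$
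Here $l$ is an integer depending only on $n$, and $l'\in\{0,1\}$ has the parity of $n+1$.

\begin{prop}
Let $\pi_\pm$ be of sign $\pm$ and of rank $n_\pm$. For regular $x$,
$$\Phi_{\pi_+\times\pi_-}(x)=\sum_{x\cong x_+\oplus x_-}\langle x_-,x_+\rangle\,\Phi_{\pi_+}(x_+)\Phi_{\pi_-}(x_-),$$
where $x_\pm$ has rank $n_\pm$.
\end{prop}

\pf We first examine the factors of (4), using $P'(y)=P_1(y)P_2'(y)$.
\begin{itemize}
\item We have $N_2(y)=\det x_2/\overline{\det x_2}$. So $\mu(N_2z)^2=\mu(N_2y)\approx1$.
\item In the basis of powers of $y$, the determinant of $x_2$ is $N_2(zP_2'(y))N_2(y)^{1-n_2}$, by Vandermonde's formula. So $\mu\circ N_2(z^{-1}P_2'(y))\approx1$.
\item By 1.2(1) and 1.2(2), $\mu\circ N_2(P_1(y))\approx\langle x_2,x_1\rangle$.
\item We have $P_j(-1)=\pm h_j/\overline{\det x_j}$ with $h_j=\det(x_j+x_j^*)\in F^\times$, and $N_2(1+y)=\pm P_2(-1)$. The exponents of $\eta(h_1)$ and $\eta(h_2)$ in (4) are $n_2-n_2$ and $n_1+1-n_2+l'$. Both are even.
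\end{itemize}
Thus $\mathbf\Delta\approx\langle x_2,x_1\rangle\approx\langle x_1,x_2\rangle$. The representations $\mu_1\pi_1$ and $\mu_2\pi_2$ in (2) are arbitrary of signs $(-1)^{n-1}$ and $(-1)^n$. So, by (1), (2) and continuity, the formula to be proved is true once a factor
$$\lambda(x_+,x_-)=C\nu_+(\det x_+)\nu_-(\det x_-)$$
is inserted in each term. This factor does not depend on $\pi_\pm$.

To compute it, take $\pi_\pm=\tau_{\pm,1}\rtimes\ldots\rtimes\tau_{\pm,r_\pm}\rtimes\chi_\pm$, where the $\tau_{\pm,j}$ are unitary characters and $\chi_\pm$ has sign $\pm$ and rank $n_\pm-2r_\pm\leqslant1$. Take for $x$ a sum of $r_++r_-$ planes $\HH(y_j)$ and of lines. For these data the formula holds without $\lambda$, by 1.3(1) and Lemma 2.1.1. Hence
$$\sum_{x\cong x_+\oplus x_-}\big(\lambda(x_+,x_-)-1\big)\langle x_-,x_+\rangle\,\Phi_{\pi_+}(x_+)\Phi_{\pi_-}(x_-)=0.$$
By 1.3(1), each product $\Phi_{\pi_+}(x_+)\Phi_{\pi_-}(x_-)$ is a sum of monomials in the values of the $\tau_{\pm,j}$ and $\chi_\pm$. As the eigenvalues of $Nx$ are distinct, all the monomials which occur are linearly independent functions of these characters. So $\lambda=1$ whenever $x_\pm$ is a sum of $r_\pm$ planes and at most one line. Since $\det\HH(y)=-y$, the determinants of such forms are dense in $E^\times$ if $n_\pm>0$. Therefore $\lambda=1$ identically. $\blacksquare$

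\subsection{The function $c_\pi$ for $p$-adic fields}

Let $F$ be $p$-adic and let $\pi$ be conjugate-dual and tempered, of rank $n$. By [C], near a semisimple form $x_0$ the character $\Theta_\pi$ is a combination of Fourier transforms of nilpotent orbital integrals on the Lie algebra of the stabilizer of $x_0$. Let $c^B_\pi(x_0)$ be the average of the coefficients of the regular orbits; this is the function used in [B1]. Let $D^{\tilde G}$ be the discriminant of [B1, 1.2]. On regular forms it equals $|2|_F^n\prod_{i\neq j}|1-y_i/y_j|_F$.

Take $t\in\E_{n-2r}$ and $x_0=t\oplus\HH(1)^{\oplus r}$. The stabilizer of $x_0$ is the product of a torus and a quasi-split unitary group in $2r$ or $2r+1$ variables. Its relative Weyl group has order $2^rr!$. By [B3, Proposition 4.5.1], $(D^{\tilde G})^{1/2}\Theta_\pi$ tends to $2^rr!\,D^{\tilde G}(x_0)^{1/2}c^B_\pi(x_0)$ when one approaches $x_0$ along a maximal torus of a Borel subgroup of the stabilizer. So $c_\pi(t)$ exists, and
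$$c_\pi(t)=|2|_F^{-n/2}D^{\tilde G}(x_0)^{1/2}c^B_\pi(x_0).\leqno(1)$$
This torus also contains the directions in which $t$ varies, so $c_\pi$ is continuous on $\E$. By the same expansions and Harish-Chandra's bound, $\Phi_\pi$ is bounded on compact sets. Since $\E_k$ has a relatively compact set of representatives, $c_\pi$ is bounded.

\subsection{The function $c_\pi$ for the real field}

Let $F=\mathbb R$. Identify $E$ with $\mathbb C$ so that $\psi(z)=\exp(ic\operatorname{Im}z)$ with $c>0$. The elements of $\E_k$ are the $z=z_1\oplus\ldots\oplus z_k$, with $z_j=\exp(i\phi_j)$ and the $z_j^2$ distinct, up to order. Each circle has total mass $2$. With the usual modulus, $\gamma(z_j)=|z_j-z_j^{-1}|/(z_j-z_j^{-1})$.

Put $\chi_a(z)=(z/|z|)^a$. Let $\pi=\chi_{a_1}\times\ldots\times\chi_{a_n}$, where $a_1>\ldots>a_n$ are integers of the same parity. Its sign is $\varsigma=(-1)^{a_i}$. For $I\subset\{1,\ldots,n\}$, let $\sgn(I)$ be the sign of the permutation which lists $I$ and then its complement, each in increasing order. Put
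$$V(z)=\prod_{i<j}\langle z_i,z_j\rangle,\qquad M_k(z)=\sum_{|I|=k}\sgn(I)\det(z_j^{a_i})_{i\in I,\,j\leqslant k}.$$
An alternating sum $1-1+\ldots$ of odd length equals $1$. So expansion along the last column gives
$$M_{k+1}(z\oplus1)=M_k(z)\quad\text{if $n-k$ is odd.}\leqno(1)$$

\begin{lem}
For $z\in\E_k$ and $k=n-2r$, we have $c_\pi(z)=\varsigma^{[k/2]}V(z)M_k(z)$. In particular $c_\pi$ is bounded and continuous on $\E$.
\end{lem}

\pf Twisting by $\chi_1$ multiplies $c_\pi(z)$ by $(-1)^{r+[n/2]}\prod z_j=(-1)^{[k/2]}\prod z_j$. So we may suppose $\varsigma=(-1)^{n-1}$. Then, by 2.2(1), $\Theta_\pi$ is a stable discrete series character.

Let $x=z\oplus\HH(y_1)\oplus\ldots\oplus\HH(y_r)$ with the $y_l$ near $1$. Since $\HH(y)\cong\HH(1/\bar y)$, we may assume $|y_l|<1$. The eigenvalues of $Nx$ are the squares of
$$(u_1,\ldots,u_n)=(z_1,\ldots,z_k,\ y_1^{1/2},\bar y_1^{-1/2},\ldots,y_r^{1/2},\bar y_r^{-1/2}),$$
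and the real roots form a system of type $A_1^r$. The stable character is $(-1)^q$ times Weyl's formula with each term weighted by a stable discrete series constant, where $q=[n/2][(n+1)/2]$. For $A_1^r$ this constant is $2^r$ if the term decreases along every real root, and $0$ otherwise (Harish-Chandra and Herb; see [GKM, \S\S3--4]). Thus
$$\Theta_\pi(x)=(-1)^q\,2^r\;\frac{\sum_w\sgn(w)\prod_ju_j^{a_{w(j)}}}{\prod_{i<j}(u_i/u_j-u_j/u_i)},$$
where $w$ runs over the permutations with $w(k+2l-1)<w(k+2l)$ for all $l$.

In the denominator, the factor internal to a plane is negative. The two factors linking a $z_j$ to a plane have negative product. The four factors linking two planes have positive product. So the modulus of the denominator, divided by the denominator, is $(-1)^{r(k+1)}V(z)$. The signs of the perfect matchings of an ordered set of even size add up to $1$, so the numerator tends to $r!M_k(z)$. Finally $(-1)^{q+r(k+1)}$ is $1$ for odd $n$ and $(-1)^{k/2}$ for even $n$. $\blacksquare$

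\section{The geometric formula}

\subsection{Some operations on functions}

A function on $\E$ has \emph{type} $(\varsigma,p)$ if it is bounded and measurable, is supported on finitely many $\E_k$ with $k\equiv p$ modulo $2$, and is multiplied by $\varsigma(-1)^{p-1}$ under every flip. Fix $s>0$ and put
$$[f,g]=\int_\E f(t)g(t)\gamma(t)\Delta(t)^{s-1/2}dt,\qquad (f*g)(t)=\sum_{t\cong t_+\oplus t_-}\langle t_-,t_+\rangle f(t_+)g(t_-).$$
For continuous $f$ and $a\in F^\times$, put $\partial_af(t)=\langle a,t\rangle f(t\oplus a)$, which is defined when $\Delta(t)\neq0$. Write $\partial=\partial_1$. If $f$ has type $(\varsigma,p)$, then $\partial f$ has type $(\varsigma,p+1)$ by 1.2. Flipping the line $a$ shows moreover that
$$\partial_af=\partial f\ \text{ if }\varsigma=+,\qquad\partial_af=\eta(a)\partial f\ \text{ if }\varsigma=-.\leqno(1)$$

\begin{lem}
Let $f_\pm$ have type $(\pm,d_\pm)$ and $g_\pm$ have type $(\pm,m_\pm)$. Then
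\begin{enumerate}
\item $[f_+*f_-,g_+*g_-]=[f_+,g_-]\,[g_+,f_-]$.
\end{enumerate}
If $f_+$ and $f_-$ are continuous, then also
\begin{enumerate}
\setcounter{enumi}{1}
\item $\partial_a(f_+*f_-)=\partial f_+*f_-+\eta(a)e^{d_+}f_+*\partial f_-$;
\item $(f_+*f_-)^\flat=e^{d_++1}\,\partial f_+*\partial f_-$.
\end{enumerate}
\end{lem}

\pf 1. Let $t\in\E_k$. The flip of a component of $t_\pm$ multiplies the term of $(f_+*f_-)(t)$ indexed by $(t_+,t_-)$ by $\pm(-1)^{k-1}$. The same holds for $g_+*g_-$, while $\gamma(t)$ changes sign. After averaging over the flips, a product of two terms therefore survives only if each component lies on opposite sides in the two decompositions. The two symbols are then inverse to each other. We conclude by 1.1(1), since $\gamma$ and $\Delta$ are multiplicative.

2. In a decomposition of $t\oplus a$, the line $a$ goes to one of the two sides. On the side $+$, it brings the factor $\langle t_-,a\rangle$, and $\langle a,t\rangle\langle t_-,a\rangle=\langle a,t_+\rangle$. These terms give $\partial_af_+*f_-$. On the side $-$, it brings $\langle a,t_+\rangle$, and $\langle a,t\rangle\langle a,t_+\rangle=e^{d_+}\langle a,t_-\rangle$. These terms give $e^{d_+}f_+*\partial_af_-$. Now use (1).

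3. Expand $\gamma(az)^{-1}(f_+*f_-)(t\oplus a\oplus(-az))$. Changing the class of $a$ flips both lines and changes the sign of $\gamma(az)$. So the terms in which both lines are on the same side cancel in the sum over $a$.

In any other term, let $b$ and $-b$ be the limits, as $z\to1$, of the lines on the sides $+$ and $-$. The symbol between the two lines is $\langle-az,a\rangle$ if $b=a$, and $\langle a,-az\rangle$ if $b=-a$. In both cases it equals $\eta(-b)\gamma(az)$. So the term tends to
$$\eta(-b)\langle t_-,t_+\rangle\langle t_-,b\rangle\langle-b,t_+\rangle\,f_+(t_+\oplus b)\,f_-(t_-\oplus(-b)).$$
By (1), the last two factors are $\langle t_+,b\rangle\partial f_+(t_+)$ and $\eta(-b)\langle t_-,-b\rangle\partial f_-(t_-)$. Now $\langle t_-,b\rangle\langle t_-,-b\rangle=1$ and $\langle-b,t_+\rangle\langle t_+,b\rangle=\gamma(bt_+)^2=e^{d_++1}$. Each pair $(t_+,t_-)$ thus contributes four times $e^{d_++1}\langle t_-,t_+\rangle\partial f_+(t_+)\partial f_-(t_-)$. $\blacksquare$

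\subsection{Factorization of the geometric term}

For continuous functions $u$ of type $(+,p)$ and $v$ of type $(-,q)$, put
$$\{u,v\}_s=\begin{cases}[u,v]&\text{if $p-q$ is even,}\\ e^q[\partial u,v]+[u,\partial v]&\text{if $p-q$ is odd.}\end{cases}$$
If $\pi$ has sign $\varsigma$ and rank $n$, then $c_\pi$ exists, is continuous and has type $(\varsigma,n)$. This follows from 2.3, Lemmas 2.4.1 and 1.3.1, and 2.2(3).

\begin{prop}
Let $\pi$, $\sigma$ be twisted standard modules, written as in 1.4(1). For $s>0$, the integral $J_s(\pi,\sigma)$ is defined and absolutely convergent, and
$$J_s(\pi,\sigma)=\{c_{\pi_+},c_{\sigma_-}\}_s\,\{c_{\sigma_+},c_{\pi_-}\}_s.$$
\end{prop}

\pf Put $f_\pm=c_{\pi_\pm}$ and $g_\pm=c_{\sigma_\pm}$, and let $d_\pm$, $m_\pm$ be the ranks. Apply Proposition 2.2.1 to $t\oplus\HH(y_1)\oplus\ldots\oplus\HH(y_r)$. The planes do not affect the symbols, and there are $r!/(r_+!r_-!)$ ways of sending $r_\pm$ of them to the side $\pm$. With Lemma 1.3.1, this gives
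$$f=c_\pi=f_+*f_-,\qquad g=c_\sigma=g_+*g_-.$$
By Lemma 3.1.1 all the functions in $J_s$ exist and are bounded, so the integral converges. Put
$$X_0=[f_+,g_-],\quad X_1=[\partial f_+,g_-],\quad X_2=[f_+,\partial g_-],$$
$$Y_0=[g_+,f_-],\quad Y_1=[\partial g_+,f_-],\quad Y_2=[g_+,\partial f_-].$$
If $d_+-m_-$ is even then $X_1=X_2=0$, and otherwise $X_0=0$. The same holds for the $Y_j$ and $m_+-d_-$. We use Lemma 3.1.1 throughout.

Suppose $d-m$ odd. The central characters give $f(-t)=e^{d_-}f(t)$ and $g(-t)=e^{m_-}g(t)$. Hence
\begin{align*}
J_s&=e^{m_-}[\partial f,g]+e^{d_-}[f,\partial g]\\
&=(e^{m_-}X_1+e^{d_-+m_+}X_2)\,Y_0+X_0\,(e^{d_-}Y_1+e^{m_-+d_+}Y_2).
\end{align*}
Exactly one of $m_+-d_-$ and $d_+-m_-$ is even. In the first case $J_s=(e^{m_-}X_1+X_2)Y_0$, and in the second $J_s=X_0(e^{d_-}Y_1+Y_2)$, as required.

Suppose $d-m$ even. Since $\langle a,t\rangle^2=e^{d+1}$ wherever $f(t\oplus a)\neq0$, we have
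\begin{align*}
J_s&=[f,g]+[f^\flat,g]+[f,g^\flat]+\tfrac12e^{d+1}\textstyle\sum_a[\partial_af,\partial_ag]\\
&=X_0Y_0+e^{d_++1}X_1Y_2+e^{m_++1}X_2Y_1+e^{d+1}(X_1Y_1+e^{d_++m_+}X_2Y_2).
\end{align*}
If both differences are even, only $X_0Y_0$ remains. If both are odd, then modulo $2$
$$d_++1\equiv m_-,\qquad m_++1\equiv d_-,\qquad d+1\equiv m_-+d_-\equiv d_++m_+,$$
and we get $(e^{m_-}X_1+X_2)(e^{d_-}Y_1+Y_2)$. $\blacksquare$

\section{Invariant forms and $\epsilon$ factors}

\subsection{The case of standard modules}

In this section $F$ is $p$-adic, $m\geqslant1$ and $d-m\in\{0,1\}$.

\begin{prop}
If $\pi$ and $\sigma$ are standard modules, then $\Ext^i_{G_m}(\mathcal V,\mathbb C)$ is a line for $i=0$ and vanishes for $i>0$. If they are twisted standard modules, $T$ acts on this line by $\epsilon(\pi\times\sigma)$.
\end{prop}

\pf For $d=m+1$, the spaces are the $\Ext^i_{G_m}(\pi,\sigma^\vee)$, and the first assertion is [Ch, Theorem 1.1]. For $d=m$ we use the reduction indicated there. Choose a character $\chi$ of $E^\times$, no unramified twist of which lies in the cuspidal support of $\pi$ or of $\sigma^\vee$. Then $\chi\times\pi$ is standard. By [Ch, Proposition 2.4], its restriction to $G_m$ has a filtration with the two quotients $\chi|\cdot|_E^{1/2}\times(\pi|_{G_{m-1}})$ and $\pi\otimes\omega$. All the Ext spaces from the first one to $\sigma^\vee$ vanish, by the second adjunction and the choice of $\chi$. So $\Ext^i_{G_m}(\pi\otimes\omega,\sigma^\vee)=\Ext^i_{G_m}(\chi\times\pi,\sigma^\vee)$, and we are in the previous case.

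For $\xi\in\mathcal V$, let $\Psi(s,\xi)$ be the Rankin--Selberg integral of [JPSS]. It is formed with Whittaker functions $W$ of $\pi$ for $\psi$ and $W'$ of $\sigma$ for $\psi^{-1}$, and with a function $\phi$ if $d=m$. Let $\tilde\Psi(s,\xi)$ be the integral formed with $\tilde W(g)=W(w_d{}^tg^{-1})$, with $\tilde W'$ defined likewise, and with the Fourier transform $\hat\phi$. By the definition of the $L$-factor,
$$\Lambda(\xi)=\Psi(s,\xi)/L(s,\pi\times\sigma)\big|_{s=1/2}$$
is a non-zero invariant form on $\mathcal V$.

Since $A$ fixes the Whittaker functional, $\tilde\pi(1)$ changes $W$ into $g\mapsto\tilde W(\bar g)$. The functional of $\sigma$ for $\psi^{-1}$ is deduced from the one for $\psi$ by the element $S=\diag((-1)^i)$, and $\theta S=(-1)^{m+1}S$. So $\tilde\sigma(1)$ changes $W'$ into $\omega_\sigma(-1)^{m+1}\tilde W'(\bar g)$, where $\omega_\sigma$ is the central character. Also $\mathcal F\phi(v)=\hat\phi(\bar v)$. In both cases the substitution $g\mapsto\bar g$ gives
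$$\Psi(s,T\xi)=\omega_\sigma(-1)^{d-1}\tilde\Psi(s,\xi).$$
In particular the two families of integrals have the same $L$-factor. The functional equation [JPSS, Theorem 2.7] therefore reads
$$\frac{\tilde\Psi(1-s,\xi)}{L(1-s,\pi\times\sigma)}=\omega_\sigma(-1)^{d-1}\epsilon(s,\pi\times\sigma,\psi)\frac{\Psi(s,\xi)}{L(s,\pi\times\sigma)}.$$
At $s=1/2$ we obtain $\Lambda\circ T=\epsilon(\pi\times\sigma)\Lambda$. $\blacksquare$

\section{Computation of the $\epsilon$ factor by the integral formula}

\subsection{Statement}

\begin{prop}
If $\pi$ has sign $+$ and $\sigma$ has sign $-$, then
$$\lim_{s\to0^+}\{c_\pi,c_\sigma\}_s=\epsilon(\pi\times\sigma).$$
\end{prop}

The next two paragraphs prove this proposition.

\subsection{The $p$-adic case}

We first write the theorem of Beuzart-Plessis in our normalization.

\begin{lem}
Let $F$ be $p$-adic and $d-m$ odd. If $\pi$, $\sigma$ are conjugate-dual and tempered, then $\epsilon_{geom}(\pi,\sigma)=\epsilon(\pi\times\sigma)$.
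\end{lem}

\pf By symmetry, Lemma 1.3.1 and 1.4(2), we may assume $d>m\geqslant1$. An element of the twisted group of [B1, 2.1] with matrix $X$ corresponds to our form $X^{*-1}$. The character $\psi_E(z)=\psi(z/\delta)$ factors through the trace. For this character and $2\nu=1$, [B1, Theorem 6.1.1] asserts that
$$w(\pi)w(\sigma)\,\omega_\pi(-1)^{[m/2]}\omega_\sigma(-1)^{1+[d/2]}\,\epsilon(1/2,\pi\times\sigma,\psi_E)\leqno(1)$$
is equal to
$$\sum_{\tilde T}|2|_F^{k-(d+m)/2}|W(H,\tilde T)|^{-1}\lim_{s\to0^+}\int_{\tilde T(F)/\theta}c^B_\pi\,c^B_\sigma\,(D^{\tilde G}D^{\tilde H})^{1/2}\Delta^{s-1/2}\,d\tilde t.\leqno(2)$$
We recall the meaning of the terms as we evaluate them.

The number $w(\pi)$ is the eigenvalue of $\pi(S)A$ on the Whittaker functional for $\psi_E$, where $S$ is diagonal with $(d+1-i)$-th entry $(-1)^{i+[(d+1)/2]}$. That functional is the one for $\psi$ composed with $\pi(D)$, where $D=\diag(\delta,\ldots,\delta^d)$. We have
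$$\theta(DS)=(-\delta)^{-d-1}(-1)^{[(d+1)/2]}D,$$
and $-\delta^2$ is a norm. So $w(\pi)=1$ for odd $d$ and $w(\pi)=\omega_\pi(\delta)$ for even $d$, and similarly for $\sigma$. Since $\epsilon(\pi\times\sigma)=\omega_\pi(\delta)^m\omega_\sigma(\delta)^d\epsilon(1/2,\pi\times\sigma,\psi_E)$, expression (1) equals $\omega_\sigma(-1)\epsilon(\pi\times\sigma)$.

In (2), $\tilde T$ consists of the forms $t\oplus h$ of rank $m$, where $t$ runs over an anisotropic twisted maximal torus of rank $k$ and $h$ is a fixed hermitian form. They are sent to rank $d$ by adding $1$ and hyperbolic planes. The unitary groups of $h$ and $h\oplus1$ must be quasi-split. So $h$ is hyperbolic if $m-k$ is even, and is the sum of $-1$ and a hyperbolic form if $m-k$ is odd. The regular parts of the $\tilde T(F)/\theta$, modulo the free action of the groups $W(H,\tilde T)$, make up $\E_k$. Translating $t$ by an element $u$ of its stabilizer multiplies $Nt$ by $u^2$, so $|2|_F^kd\tilde t$ is our measure. By 2.3(1), expression (2) is therefore
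$$\lim_{s\to0^+}\int_\E\Big(c_\pi(t\oplus1)c_\sigma(t)+c_\pi(t)c_\sigma(t\oplus(-1))\Big)\Delta(t)^{s-1/2}dt.$$
Multiply by $\omega_\sigma(-1)$, use $\omega_\sigma(-1)c_\sigma(t)=c_\sigma(-t)$, and change $t$ into $-t$ in the second term. The result is $\epsilon_{geom}(\pi,\sigma)$. $\blacksquare$ \\

Now let $\pi$, $\sigma$ be as in Proposition 5.1.1. Let $\mathbf 1$ be the characteristic function of $\E_0$. If the ranks have different parities, then $J_s(\pi,\sigma)=\{c_\pi,c_\sigma\}_s$ by Proposition 3.2.1, because $\{\mathbf 1,\mathbf 1\}_s=1$. The lemma gives the result.

If the ranks have the same parity, choose a character $\chi$ of sign $-$. We have $\{\mathbf 1,c_\chi\}_s=[\mathbf 1,\partial c_\chi]=\chi(1)=1$. So Proposition 3.2.1 gives
$$J_s(\pi\times\chi,\sigma)=\{c_\pi,c_\sigma\}_s.$$
The lemma applies to the pair $(\pi\times\chi,\sigma)$, whose $\epsilon$ factor is $\epsilon(\pi\times\sigma)$ by 1.4(2). This proves the proposition for $p$-adic $F$.

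\subsection{The real case}

We use the notation of 2.4. By Lemma 1.3.1 and 1.4(2), we may assume that $\pi$ is given by even integers $a_1>\ldots>a_p$ and $\sigma$ by odd integers $b_1>\ldots>b_q$. For the character $\exp(2\pi i(z+\bar z))$, Tate's formula gives $\chi_n$ the root number $i^{|n|}$. Hence $\epsilon(1/2,\chi_n,\psi)=(-i)^ni^{|n|}$, which is $\sgn(n)$ for odd $n$. So
$$\epsilon(\pi\times\sigma)=\prod_{i,j}s_{ij},\qquad s_{ij}=\sgn(a_i+b_j).$$
For odd $n$ we also have
$$\lim_{s\to0^+}\int_{\E_1}z^n\gamma(z)\Delta(z)^{s-1/2}dz=\frac1{2\pi}\int_0^{2\pi}\frac{\sin n\phi}{\sin\phi}\,d\phi=\sgn(n).$$
Let $M_k$ and $M_k'$ be the functions of 2.4 attached to $\pi$ and $\sigma$. Andr\'eief's formula for the integral of a product of two determinants gives
$$\lim_{s\to0^+}\int_{\E_k}M_kM'_k\,\gamma\,\Delta^{s-1/2}=B_k,\qquad B_k=\sum_{|I|=|J|=k}\sgn(I)\sgn(J)\det(s_{ij})_{i\in I,\,j\in J}.$$
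By Lemma 2.4.1 and 2.4(1), on the $\E_k$ of the appropriate parity we have
$$c_\pi=VM_k,\quad\partial c_\pi=VM_k,\quad c_\sigma=(-1)^{[k/2]}VM_k',\quad\partial c_\sigma=(-1)^{[(k+1)/2]}VM'_k.$$
Here $V^2=(-1)^{[k/2]}$ and $e=-1$. It follows that
$$\lim_{s\to0^+}\{c_\pi,c_\sigma\}_s=\begin{cases}\sum_{k\equiv p}B_k&\text{if $p-q$ is even,}\\[2pt] \sum_k(-1)^kB_k&\text{if $p-q$ is odd.}\end{cases}\leqno(1)$$

For an even number of distinct reals $x_i$, one has the classical identity
$$\operatorname{Pf}\big(\sgn(x_i-x_j)\big)=\prod_{i<j}\sgn(x_i-x_j).$$
Indeed both sides are alternating, and both equal $1$ on a decreasing sequence. Suppose $p-q$ even, and take the sequence $(a_1,\ldots,a_p,-b_q,\ldots,-b_1)$. The right side is $\prod s_{ij}$. On the left, group the perfect matchings according to the sets $I$ and $J$ of indices matched across the two blocks. Their complements have even size, and each contributes a Pfaffian equal to $1$. Moving $I$ and $J$ to the middle of the sequence gives the sign $\sgn(I)\sgn(J)$. The matchings between $I$ and $J$ contribute $\det(s_{ij})_{I,J}$, because $J$ is listed in reverse order and the nested matching has sign $1$. Thus
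$$\sum_{k\equiv q}B_k=\prod s_{ij}.\leqno(2)$$

Suppose $p-q$ odd. Add an even integer $a_0$, larger than all the $a_i$ and $-b_j$. This adds to $(s_{ij})$ a first row of $1$'s and does not change $\prod s_{ij}$. Apply (2) to the new matrix. The minors which avoid the new row give $\sum_{k\equiv q}(-1)^kB_k$, since $\sgn(I)$ is multiplied by $(-1)^k$. In a minor of size $k+1\equiv q$ which contains it, move this row to the last place and sum over $J$ as in 2.4(1). These minors give $\sum_{k\not\equiv q}(-1)^kB_k$. So $\sum_k(-1)^kB_k=\prod s_{ij}$. In view of (1), Proposition 5.1.1 is proved.

\subsection{Proof of Theorems 1 and 2}

For twisted standard modules, Propositions 3.2.1 and 5.1.1 together with 1.4(2) show that $\epsilon_{geom}$ exists and that
$$\epsilon_{geom}(\pi,\sigma)=\epsilon(\pi_+\times\sigma_-)\,\epsilon(\sigma_+\times\pi_-)=\epsilon(\pi\times\sigma).\leqno(1)$$
(For $p$-adic $F$ and odd $d-m$, this also follows directly from Lemmas 1.3.1 and 5.2.1, without 2.2.) Irreducible generic representations are standard, so the first part of Theorem 1 is proved.

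Let $\tilde\pi$, $\tilde\sigma$ be arbitrary. Write $\tilde\pi=\sum n_j\pi_j$ and $\tilde\sigma=\sum n'_l\sigma_l$ as in Lemma 1.4.1. By linearity, all the limits and integrals defining $\epsilon_{geom}(\tilde\pi,\tilde\sigma)$ exist, and
$$\epsilon_{geom}(\tilde\pi,\tilde\sigma)=\sum_{j,l}n_jn'_l\,\epsilon(\pi_j\times\sigma_l)\equiv\Big(\sum_jn_j\Big)\Big(\sum_ln'_l\Big)\pmod2.$$
If $\pi$ or $\sigma$ is not generic, one of the last two sums is zero. This proves the second part of Theorem 1.

Finally, assume the hypotheses of Theorem 2. The spaces $\Ext^i_{G_m}(\mathcal V,\mathbb C)$ are finite-dimensional and vanish for large $i$. This follows from Proposition 4.1.1 and the long exact sequences, by induction on the Langlands order and on the length, first in $\pi$ and then in $\sigma$. The alternating sum of the traces of $T$ is additive in each variable, and it changes sign with either involution. It is thus a bilinear form on $R_d\times R_m$. By Proposition 4.1.1 and (1), it agrees with $\epsilon_{geom}$ on twisted standard modules. By Lemma 1.4.1 the two agree everywhere. $\blacksquare$ \\

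The even integer in Theorem 1 need not be zero. For the trivial representations of $G_2$ and $G_1$, with $A=1$, we have $c_{\tilde\pi}(t\oplus1)=\Delta(t)^{1/2}$ on $\E_1$ and $c_{\tilde\pi}=0$ on $\E_0$. So $\epsilon_{geom}$ is the mass of $\E_1$, which is $2$. For $p$-adic $F$, the involution $T$ correspondingly acts by $(-1)^i$ on the line $\Ext^i_{E^\times}(\mathbb C,\mathbb C)$, for $i=0,1$.

\bigskip

{\bf Bibliography}

\bigskip

[B1] R. Beuzart-Plessis: {\it Expression d'un facteur epsilon de paire par une formule int\'egrale}, Canad. J. Math. 66 (2014). The numbering is that of arXiv:1212.1082.

[B2] R. Beuzart-Plessis: {\it Endoscopie et conjecture locale raffin\'ee de Gan-Gross-Prasad pour les groupes unitaires}, Compos. Math. 151 (2015); arXiv:1212.0951.

[B3] R. Beuzart-Plessis: {\it A local trace formula for the Gan-Gross-Prasad conjecture for unitary groups: the archimedean case}, Ast\'erisque 418 (2020).

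[Bo] A. Bouaziz: {\it Sur les caract\`eres des groupes de Lie r\'eductifs non connexes}, J. Funct. Anal. 70 (1987).

[CHM] W. Casselman, H. Hecht, D. Mili\v ci\'c: {\it Bruhat filtrations and Whittaker vectors for real groups}, Proc. Sympos. Pure Math. 68 (2000).

[Ch] K. Y. Chan: {\it Ext-multiplicity theorem for standard representations of $(GL_{n+1},GL_n)$}, Math. Z. 303 (2023). The numbering is that of arXiv:2104.11528.

[CLR] C. Chen, X. Li, B. Ren: {\it Local Gan-Gross-Prasad conjecture for unitary groups: trace formula approach for epsilon dichotomy}, arXiv:2610.29483.

[C] L. Clozel: {\it Characters of non-connected, reductive $p$-adic groups}, Canad. J. Math. 39 (1987).

[GGP] W. T. Gan, B. Gross, D. Prasad: {\it Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012).

[GKM] M. Goresky, R. Kottwitz, R. MacPherson: {\it Discrete series characters and the Lefschetz formula for Hecke operators}, Duke Math. J. 89 (1997).

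[HD] C. Halleck-Dub\'e: {\it The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

[JPSS] H. Jacquet, I. I. Piatetskii-Shapiro, J. Shalika: {\it Rankin-Selberg convolutions}, Amer. J. Math. 105 (1983).

[L] N. H. Le: {\it The local twisted Gan-Gross-Prasad conjecture for $U(V_K)/U(V)$}, arXiv:2511.01301.

[M] C. P. Mok: {\it Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015).

[P] D. Prasad: {\it Ext-analogues of branching laws}, Proceedings of the ICM, Rio de Janeiro (2018).

[Ro] F. Rodier: {\it Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, in Non-commutative harmonic analysis, Lecture Notes in Math. 466.

[V] D. Vogan: {\it Gelfand-Kirillov dimension for Harish-Chandra modules}, Invent. Math. 48 (1978).

[W1] J.-L. Waldspurger: {\it Calcul d'une valeur d'un facteur $\epsilon$ par une formule int\'egrale}, Ast\'erisque 347 (2012).

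[W2] J.-L. Waldspurger: {\it Les facteurs de transfert pour les groupes classiques: un formulaire}, Manuscripta Math. 133 (2010).

[We] A. Weil: {\it Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964).

[Z] A. Zelevinsky: {\it Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

\end{document}
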